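# A sharp curvature-free Basmajian inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a compact Riemannian surface with boundary and negative Euler characteristic, and let $h$ be the volume entropy of its double. We prove that $h\,\ell(\partial S)>\sum\log\coth(h\ell/2)$, where the sum runs over the orthospectrum. Thus exactly one half of Basmajian's identity survives without curvature assumptions. The constant is optimal on every topological type, and the function $\log\coth(x/2)$ cannot be replaced by any larger continuous function. This improves a logarithmic bound of Balacheff and Fisac to a linear one, and answers their question about several boundary components. We also obtain the optimal inequality for metric graphs and a version in all dimensions.

## 1. Introduction

Let $S$ be a compact connected Riemannian surface with $\chi(S)<0$ and nonempty smooth boundary of total length $L$. Let $\mathcal O$ be the set of nontrivial homotopy classes of **oriented** arcs with endpoints free to move on $\partial S$. Write $\ell_\eta$ for the least length of an arc in the class $\eta$. Let $h>0$ be the volume entropy of the double of $S$. Put
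$$\Phi(x)=\log\coth(x/2)=2\operatorname{artanh}(e^{-x}),\qquad\text{so that }\ \Phi(x)>2e^{-x}.$$

### Previous results

If $S$ is hyperbolic with geodesic boundary, then $h=1$, and Basmajian's identity [Ba] states that
$$L=2\sum_{\eta\in\mathcal O}\Phi(\ell_\eta).$$
For arbitrary metrics, the best result I know is that of Balacheff and Fisac [BF, Theorem 1.1]. If $S$ is orientable and $\partial S$ is a single closed geodesic, then
$$\sinh\frac{hL}{2}\ \ge\ \sum_{\eta\in\mathcal O}\frac1{1+e^{h\ell_\eta}}. \tag{1}$$
They leave open the case of several boundary components. They deduce (1) from an inequality for a metric graph of entropy $h$ made of a circle of length $L$ and chords of lengths $\ell_1,\dots,\ell_n$:
$$2\sum_{i=1}^n\frac1{1+e^{h\ell_i}}<\sinh\frac{hL}{2}. \tag{2}$$
They conjecture that (2) is not sharp, and note that all their examples have $\tanh$-like growth.

### New results

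**Theorem A.** For every $S$ as above,
$$hL\ >\ \sum_{\eta\in\mathcal O}\log\coth\frac{h\ell_\eta}{2}.$$
The surface need not be orientable, and its boundary need not be connected or geodesic.

In particular $hL/2>\sum e^{-h\ell_\eta}$, so the $\sinh$ in (1) disappears. Moreover, the summands in Theorem A blow up as $h\ell_\eta\to0$, as in Basmajian's identity, whereas those in (1) stay below $1/2$.

Theorem A is optimal in two senses.

**Theorem B.**

1. For every $\varepsilon>0$, every compact connected surface with nonempty boundary and $\chi<0$ has a smooth metric with geodesic boundary such that
$$hL<(2+\varepsilon)\sum_{\eta\in\mathcal O}e^{-h\ell_\eta}.$$
Hence the infimum of $hL/\sum\Phi(h\ell_\eta)$ is exactly $1$ on every topological type.
2. For all $x,\varepsilon>0$ there are an orientable Riemannian surface with connected geodesic boundary and a class $\zeta\in\mathcal O$ such that
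$$|h\ell_\zeta-x|<\varepsilon\qquad\text{and}\qquad hL-\sum_{\eta\in\mathcal O}\Phi(h\ell_\eta)<\varepsilon.$$
Hence, if $F\ge\Phi$ is continuous and $hL\ge\sum F(h\ell_\eta)$ holds for all such surfaces, then $F=\Phi$.

In part 2 the genus depends on $x$ and $\varepsilon$.

**Theorem C.** Let a connected metric graph consist of disjoint circles of total length $L$ and $n\ge1$ further edges, called chords, attached at $2n$ distinct points of the circles. Let $\ell_1,\dots,\ell_n$ be the chord lengths and $h$ the volume entropy. Then
$$hL\ \ge\ 2\sum_{i=1}^n\log(1+2e^{-h\ell_i})\ =\ 4\sum_{i=1}^n\operatorname{artanh}\frac1{1+e^{h\ell_i}}.$$
Put $r_i=\frac1{2h}\log(1+2e^{-h\ell_i})$. Equality holds if and only if each arc between consecutive attaching points, of chords $i$ and $j$ say, has length $r_i+r_j$. Equality is attained for every combinatorial type and all prescribed $h,\ell_1,\dots,\ell_n>0$.

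Thus $\sinh(hL/2)$ in (2) can be replaced by $hL/2$, which confirms the conjecture of [BF]. No smaller function of $hL$ works. Indeed, for the extremal graphs with $n$ equal chords, the left side of (2) is $2n\tanh(hL/4n)$, which tends to $hL/2$.

**Theorem D.** Let $M$ be a compact connected Riemannian manifold of dimension $m+1\geq 2$ whose boundary is incompressible and acylindrical, in the sense of condition (H) in §2. Define $\mathcal O$ and $h$ as above. Suppose that all balls of radius $\rho>0$ in the universal covers of the components of $\partial M$ have volume at least $V_\rho$. Then
$$\operatorname{Vol}(\partial M)\ge e^{-2h\rho}\,V_\rho\sum_{\eta\in\mathcal O}e^{-h\ell_\eta}.$$
If the induced metric on $\partial M$ has nonpositive sectional curvature, then
$$h^m\operatorname{Vol}(\partial M)\ge\omega_m\Big(\frac m{2e}\Big)^m\sum_{\eta\in\mathcal O}e^{-h\ell_\eta},$$
where $\omega_m$ is the volume of the Euclidean unit $m$-ball.

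For hyperbolic manifolds with totally geodesic boundary, $h=m$ and the summands of Basmajian's identity are asymptotic to $2^m\omega_me^{-m\ell}$. So the decay rate in Theorem D agrees with the hyperbolic one. I do not claim that its constant is optimal.

**Method.** We split a Poincaré series over half-spaces in the universal cover of the double. This is in the spirit of the decompositions of Patterson measures by Culler and Shalen [CS], and it uses the same tree of chambers as the ping-pong map of [BF]. A telescoping product around each boundary circle then gives the sharp bound. As in [BM] and [BF], the entropy of graphs is handled by a theorem of Lim [Li].

## 2. Half-spaces in the double

Let $M$ be a compact connected Riemannian manifold with nonempty boundary. Call the boundary components of its universal cover $\tilde M$ *walls*. Assume:

**(H)** Each component of $\partial M$ is $\pi_1$-injective, and $\pi_1M$ acts freely on the set of unordered pairs of distinct walls.

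Surfaces with $\chi<0$ satisfy (H). To see this, choose a hyperbolic metric with geodesic boundary. A deck transformation preserving a pair of walls fixes the midpoint of their common perpendicular, so it is trivial.

The set $\mathcal O$ is the set of $\pi_1M$-orbits of ordered pairs of distinct walls. By (H), reversal $\eta\mapsto\bar\eta$ has no fixed point. In each class choose a shortest arc $c_\eta$, from $p_\eta$ to $q_\eta$, so that $c_{\bar\eta}$ is the reverse of $c_\eta$. By (H), each ordered pair of walls in the orbit $\eta$ is joined by exactly one lift of $c_\eta$. Therefore:

> $(*)$ For a fixed wall $W$, the walls $W'\ne W$ correspond bijectively to the pairs consisting of a class $\eta$ and a lift of $p_\eta$ to $W$.

For $p,p'\in\partial M$, choose a lift $\tilde p$ of $p$ on a wall $W$ and set
$$K_s(p,p')=\sum_{\tilde p'\in W\text{ lifting }p'}e^{-s\,d_W(\tilde p,\tilde p')},$$
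where $d_W$ is the intrinsic distance on $W$. This kernel is symmetric. It vanishes when $p$ and $p'$ lie on different boundary components.

Let $(X,d)$ be the universal cover of the double, and let $\pi:X\to M$ be the folding map. It is the quotient map for the group of all lifts of the identity and of the mirror involution of the double. The components of $\pi^{-1}(\partial M)$, also called walls, cut $X$ into *chambers*. Each chamber is a copy of $\tilde M$, and the dual graph is a tree. Each wall bounds two half-spaces. These are exchanged by an isometric lift of the mirror involution that fixes the wall pointwise.

**Lemma 1.** For each $s>h$ there is a function $u:\partial M\to(0,\infty)$ such that
$$u(p)\ \ge\ v(p):=\sum_{\eta\in\mathcal O}K_s(p,p_\eta)\,e^{-s\ell_\eta}u(q_\eta)\qquad(p\in\partial M). \tag{3}$$
If $M$ is a surface and $\zeta\in\mathcal O$ is fixed, then also $v(p_\zeta)\le(1-\kappa)u(p_\zeta)$, with $\kappa>0$ independent of $s\in(h,h+1]$.

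*Proof.* Fix an interior point $o\in M$. The set $\pi^{-1}(o)$ has exponential growth rate $h$, so
$$u(y)=\frac12\sum_{z\in\pi^{-1}(o)}e^{-s\,d(y,z)}$$
is finite for $y\in X$. It depends only on $\pi(y)$. If $y$ lies on a wall, then by reflection $u(y)$ equals the sum of $e^{-s\,d(y,z)}$ over those $z\in\pi^{-1}(o)$ that lie in either one of the two half-spaces.

Let $\tilde p\in W$ lift $p$, and fix a chamber adjacent to $W$. For each other wall $W'$ of this chamber, consider the half-space beyond $W'$. These half-spaces are pairwise disjoint. Let $\tilde p_{W'}\in W$ and $\tilde q_{W'}\in W'$ be the ends of the lifted arc $c_\eta$ joining $W$ to $W'$. The triangle inequality through $\tilde q_{W'}$ gives
$$u(p)\ge\sum_{W'\ne W}e^{-s\,d(\tilde p,\tilde q_{W'})}\,u(\tilde q_{W'}). \tag{4}$$
Since $d(\tilde p,\tilde q_{W'})\le d_W(\tilde p,\tilde p_{W'})+\ell_\eta$, inequality (3) follows from $(*)$.

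Now let $M$ be a surface and let $p=p_\zeta$ lie on a boundary circle of length $L_0$. Take the lift of $c_\zeta$ that starts at distance $L_0$ from $\tilde p$ along $W$. It leaves $W$ at a right angle. Cutting this corner shows that its other end is at a distance $d_0<L_0+\ell_\zeta$ from $\tilde p$. The triangle inequality also gives $u(q_\zeta)\ge e^{-s\ell_\zeta}u(p)$. Hence (4) yields
$$u(p)-v(p)\ge\big(e^{-sd_0}-e^{-s(L_0+\ell_\zeta)}\big)e^{-s\ell_\zeta}u(p).$$
The coefficient has a positive minimum on $[h,h+1]$. ∎

## 3. Proofs of Theorems A and C

**Lemma 2.** Let $s>0$, and let positive numbers $a_i,b_i,m_i,d_i$, indexed by $i\in\mathbb Z/k\mathbb Z$, satisfy
$$a_{i+1}=e^{-sd_i}(a_i+m_i),\qquad b_i=e^{-sd_i}(b_{i+1}+m_{i+1}). \tag{5}$$
Then
$$s\sum_i d_i\ \ge\ \sum_i\log\Big(1+\frac{2m_i}{a_i+b_i}\Big)=2\sum_i\operatorname{artanh}\frac{m_i}{a_i+b_i+m_i},$$
with equality if and only if $a_i=b_i$ for all $i$.

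*Proof.* Multiplying all the relations (5) gives
$$e^{2s\sum d_i}=\prod_i\Big(1+\frac{m_i}{a_i}\Big)\Big(1+\frac{m_i}{b_i}\Big).$$
For each factor,
$$\Big(1+\frac ma\Big)\Big(1+\frac mb\Big)=1+\frac{m(a+b+m)}{ab}\ge1+\frac{4m(a+b+m)}{(a+b)^2}=\Big(1+\frac{2m}{a+b}\Big)^2,$$
with equality if and only if $a=b$. ∎

**Lemma 3.** Let $(t_i)$ be a countable family of points of $\mathbb R/L_0\mathbb Z$, not necessarily distinct, and let $m_i>0$. Suppose that
$$v(t)=\sum_i\sum_{k\in\mathbb Z}m_ie^{-s|t-t_i-kL_0|}$$
is finite. Then $2\sum_i\operatorname{artanh}\big(m_i/v(t_i)\big)\le sL_0$.

*Proof.* Deleting points decreases $v$, so it suffices to treat finite families. Since $\operatorname{artanh}$ is superadditive, we may merge coincident points.

Order the points cyclically, and let $d_i$ be the gap from $t_i$ to $t_{i+1}$. Write $v(t_i)=a_i+m_i+b_i$, where $a_i$ and $b_i$ are the contributions of the lifts lying strictly to the left and strictly to the right of $t_i$ in $\mathbb R$. Then (5) holds, and Lemma 2 applies. ∎

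**Proof of Theorem A.** Fix $\zeta\in\mathcal O$ and $s\in(h,h+1]$. Take $u,v$ from Lemma 1 and put
$$m_\eta=e^{-s\ell_\eta}u(q_\eta),\qquad y_\eta=m_\eta/v(p_\eta)\in(0,1).$$
Apply Lemma 3 on each boundary circle and add the results:
$$sL\ge2\sum_{\eta\in\mathcal O}\operatorname{artanh}y_\eta .$$
By (3),
$$y_\eta y_{\bar\eta}=e^{-2s\ell_\eta}\frac{u(p_\eta)u(q_\eta)}{v(p_\eta)v(q_\eta)}\ge e^{-2s\ell_\eta}.$$
For $\eta=\zeta$ this holds with an extra factor $(1-\kappa)^{-1}$ on the right. The arithmetic–geometric mean inequality, applied to each term of the power series, gives
$$\operatorname{artanh}y+\operatorname{artanh}y'\ge2\operatorname{artanh}\sqrt{yy'}.$$
Pairing $\eta$ with $\bar\eta$, we obtain
$$sL\ge\kappa'+\sum_{\eta\in\mathcal O}\Phi(s\ell_\eta),$$
where $\kappa'>0$ comes from the pair $\zeta,\bar\zeta$ and is independent of $s$. Let $s\downarrow h$ and use monotone convergence. ∎

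**Proof of Theorem C.** We use Lim's theorem [Li, Theorem 4]. The volume entropy of a finite connected metric graph with all degrees at least $3$ is the unique $h>0$ for which there are positive weights $w_e$ on the oriented edges with
$$w_e=e^{-h\ell(e)}\sum_f w_f .$$
Here $f$ runs over the oriented edges other than $\bar e$ that start at the end of $e$.

Orient the circles. At a vertex $p$, let $a_p,b_p,m_p$ be the weights of the outgoing backward arc, forward arc and chord. The equations for the arcs are exactly (5), with $s=h$. For a chord of length $\ell$ with ends $p,q$, the equations are
$$m_p=e^{-h\ell}(a_q+b_q),\qquad m_q=e^{-h\ell}(a_p+b_p).$$
So the numbers $y_p=m_p/(a_p+b_p)$ satisfy $y_py_q=e^{-2h\ell}$. Hence
$$(1+2y_p)(1+2y_q)\ge(1+2e^{-h\ell})^2,$$
with equality if and only if $y_p=y_q$. Lemma 2 now gives the inequality.

Write $r_p=r_i$ when $p$ is an end of chord $i$. If equality holds, then $a_p=b_p$ and $1+2y_p=e^{2hr_p}$ for all $p$. For consecutive vertices $p,p'$ bounding an arc of length $d$, (5) then gives
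$$e^{2hd}=(1+2y_p)(1+2y_{p'}),$$
so $d=r_p+r_{p'}$. Conversely, these arc lengths add up to give equality.

Finally, given $h$ and the $\ell_i$, define the arc lengths by this rule. The weights $a_p=b_p=\frac12e^{-hr_p}$ and $m_p=\sinh(hr_p)$ solve Lim's system. So the resulting graph has entropy $h$. ∎

## 4. Surfaces modelled on graphs

Theorem B requires upper bounds for the entropy. This section provides them.

Let $S$ be a compact connected surface with $\chi(S)<0$, and let $\gamma$ be a boundary component. Let $G\subset S$ be a finite connected graph with $G\cap\partial S=\gamma$ and with prescribed positive edge lengths. After subdivision and isotopy, we take $G$ to be a subcomplex of a smooth triangulation. Let $\tilde G$ be a component of its preimage in $\tilde S$, with path metric $d_G$.

Call $G$ *gated* if the walls in $\tilde G$ are isometrically embedded and any two distinct walls $W,W'\subset\tilde G$ contain vertices $p\in W$, $q\in W'$ such that
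$$d_G(y,z)=d_G(y,p)+d_G(p,q)+d_G(q,z)\qquad(y\in W,\ z\in W'). \tag{6}$$
The *gates* $p,q$ are then unique.

Let $\mathcal O_G\subset\mathcal O$ be the set of classes represented by pairs of walls in $\tilde G$, and assume it is nonempty. Two such pairs represent the same class exactly when they differ by an element of the stabilizer of $\tilde G$. For $\eta\in\mathcal O_G$ put $\lambda_\eta=d_G(p,q)$. In §4 and §5, $p_\eta,q_\eta\in\gamma$ denote the projections of the gates. On functions on the finite set $\mathcal V=\{p_\eta:\eta\in\mathcal O_G\}$ define
$$(Pu)(p)=\sum_{\eta\in\mathcal O_G}K_1(p,p_\eta)\,e^{-\lambda_\eta}u(q_\eta).$$

**Proposition 4.** Suppose that $G$ is gated and that $Pu<u$ on $\mathcal V$ for some positive function $u$. Then for all $\mu>1$ and $\delta>0$ there is a smooth metric on $S$ with geodesic boundary such that:

- the edges of $G$ have their prescribed lengths, so $\ell_\eta\le\lambda_\eta$ for $\eta\in\mathcal O_G$;
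- $\partial S\setminus\gamma$ has length less than $\delta$;
- $h\le\mu$.

*Proof.* **Step 1: the Poincaré series of the reflected graph converges at exponent 1.** Since $\mathcal V$ is finite, the hypothesis gives $\sum_kP^k1<\infty$.

Let $Y$ be a component of $\pi^{-1}(G)\subset X$, with path metric $d_Y$. The map $\pi$ lifts to a retraction of $X$ onto any given chamber, and this retraction preserves edge lengths. So a chamber that meets $Y$ meets it in an isometrically embedded copy of $\tilde G$.

Fix a point $q_0\in Y$ over $\mathcal V$, lying on a wall $W_0$. Each wall $W\subset Y$ determines a unique chain $W_0,\dots,W_k=W$ in the tree of chambers. Every path from $W_0$ to $W$ meets these walls in order. Let $p_i\in W_{i-1}$ and $q_i\in W_i$ be the gates of consecutive walls. By (6) and the triangle inequality on each wall,
$$d_Y(q_0,z)\ge\sum_{i=1}^k\big(d_Y(q_{i-1},p_i)+d_Y(p_i,q_i)\big)+d_Y(q_k,z)\qquad(z\in W).$$
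There are two choices for the first chamber of a chain. Each later chamber is determined by the preceding wall. By $(*)$, the sum of $e^{-d_Y(q_0,z)}$ over all vertices $z$ on walls of $Y$ is therefore at most a constant times $\sum_k(P^k1)(\pi(q_0))$, which is finite.

Every vertex of $Y$ is within bounded distance of a wall, and degrees are bounded. So the sum over all vertices of $Y$ is finite too.

**Step 2: filling in the triangulation.** Give the edges of $\partial S\setminus\gamma$ total length less than $\delta$. Give all edges outside $G\cup\partial S$ a large length $R$, and call them *long*. Let $Z\subset X$ be the lifted $1$-skeleton.

Deleting the long edges from $Z$ leaves graphs $Y$ as in Step 1, periodic lines and isolated vertices. There are finitely many orbits of vertices. So the Poincaré series of these components, at exponent $1$ and with any base vertex, are bounded by a constant $C$ independent of $R$. Let $k_0$ bound the degrees in $Z$. Sorting shortest paths by their number of long edges gives
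$$\sum_{z\text{ vertex of }Z}e^{-d_Z(q_0,z)}\le C\sum_{k\ge0}(Ck_0e^{-R})^k. \tag{7}$$
Fix $R$ so large that this is finite.

**Step 3: a smooth metric.** Start with a metric on $S$ that is a product near the boundary and makes every edge shorter than prescribed. Enlarge it conformally near the midpoint of each edge, by factors with zero normal derivative on $\partial S$. This gives a metric $g$ with geodesic boundary and the prescribed edge lengths.

Choose a neighbourhood $U$ of the $1$-skeleton made of small vertex discs and thin edge strips. Take them so small that a path crossing the strip of an edge $e$, from one disc to the other, has $g$-length at least $\ell(e)/\mu$. Then any path in $\pi^{-1}(U)$ between vertices $y,z$ has $g$-length at least $d_Z(y,z)/\mu$.

Let $\varphi$ be a smooth function whose zero set is the $1$-skeleton, and put $g_t=(1+t\varphi^2)g$. For $t>0$ the boundary remains geodesic and the edge lengths are unchanged. For large $t$, any path from the skeleton to $S\setminus U$ is longer than the perimeter of every triangle. A shortest $g_t$-path between vertices of $X$ then stays in $\pi^{-1}(U)$. Otherwise one of its passages through a triangle could be replaced by a shorter path along the boundary of that triangle.

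Thus $d_Z\le\mu\,d_{g_t}$ on vertices. By (7), the series $\sum_ze^{-\mu d_{g_t}(q_0,z)}$ converges, so $h\le\mu$. ∎

## 5. Proof of Theorem B

### 5.1 The constant

Fix a point $p$ on a boundary circle $\gamma$. The group $\pi_1(S,p)$ is free and nonabelian, and it is generated by simple loops that meet $\partial S$ only at $p$. One of these loops, $\beta$, does not commute with $\gamma$. So $\beta$ and $\gamma$ freely generate a free subgroup.

Let $G=\gamma\cup\beta$, where $\gamma$ has length $a<1$ and $\beta$ has length $b$. Then $\tilde G$ is a tree, so $G$ is gated, and $\mathcal V=\{p\}$. The classes in $\mathcal O_G$ correspond to the reduced words that begin and end with $\beta^{\pm1}$. Put $y=2/(e^b-1)$ and $z=2/(e^a-1)$. If $yz<1$, then
$$\Lambda:=\sum_{\eta\in\mathcal O_G}e^{-\lambda_\eta}=\frac y{1-yz}.$$
Choose $b$ so that $\Lambda=(1-a)\tanh(a/2)$. Since $K_1(p,p)=\coth(a/2)$, we have $P1=1-a<1$. Proposition 4 gives metrics with
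$$\frac{hL}{\sum_{\mathcal O}e^{-h\ell_\eta}}\le\frac{\mu(a+\delta)}{\sum_{\mathcal O_G}e^{-\mu\lambda_\eta}}.$$
As $\mu\downarrow1$ and $\delta\downarrow0$, the right side tends to $a/\Lambda$. This tends to $2$ as $a\to0$, which proves part 1.

### 5.2 The function

Fix $x>0$ and put $r=\Phi(x)/2$, so that $\tanh r=e^{-x}$. We construct a gated graph with one arc of length $x$. Around each end of this arc there will be an interval of radius $r$ containing no other gate. On the rest of the boundary, the weights $e^{-\lambda_\eta}$ will have density close to $1/2$.

Let $n$ be a large integer. Implied constants depend only on $x$. Set
$$N=n^2,\qquad t_j=r+\log(N/j),\qquad T=t_n=r+\log n,\qquad\theta=1-n^{-1/2},$$
and let $J=\{n+1,\dots,N-n-1\}$.

**The block.** Work in $\mathbb R^2$ with the $\ell^1$ norm, and put $c=x/4$. For $0\le t\le T$ and $j\in J$ let
$$A(t)=(c+t,-c),\qquad B(t)=(-c,c+t),\qquad C_j^+=(c+t_j,\ c+t_{N-j}).$$
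With $\sigma(\xi_1,\xi_2)=(-\xi_2,-\xi_1)$, put
$$A(-t)=\sigma A(t),\qquad B(-t)=\sigma B(t),\qquad C_j^-=\sigma C_j^+.$$
Let $D$ be the planar graph formed by:

- the two paths $A$ and $B$, parametrized by $[-T,T]$;
- the segment from $A(0)$ to $B(0)$;
- for each $j\in J$ and each sign, the axis-parallel segments from $C_j^\pm$ to $A(\pm t_j)$ and to $B(\pm t_{N-j})$.

Crossings are vertices, and edges have their $\ell^1$ lengths. The graph $D$ is invariant under $\sigma$. It is also invariant under the exchange of coordinates, which swaps $A(t)$ with $B(t)$ and $C_j^\pm$ with $C_{N-j}^\pm$. Its path metric satisfies
$$\begin{aligned}
d_D(A(t),A(t'))&=|t-t'|,\\
d_D(A(t),B(t'))&=|t|+x+|t'|,\\
d_D(A(t),C_j^\pm)&=|t\mp t_j|+x/2+t_{N-j}.
\end{aligned} \tag{8}$$
Indeed, each right side is both the $\ell^1$ distance and the length of an evident path in $D$.

Call the points $C_j^\pm$ *ports*, and call $A(\pm T),B(\pm T)$ *ends*. Ports and ends are *terminals*. Pair the terminals by the involution $\tau\mapsto\tau^*$ that exchanges $C_j^+$ with $C_j^-$, $A(T)$ with $B(T)$, and $A(-T)$ with $B(-T)$.

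Form $G$ from $D$ by linking paired terminals. Paired ends are identified, which we regard as a link of length $0$. The ports $C_j^\pm$ are joined by a new edge, whose length $b_j>0$ is chosen below. Then $\gamma=A\cup B$ is a circle of length $L=4T$.

**The surface.** Consider the strictly monotone broken line through $A(T)$, the ports $C_j^+$ in order, and $B(T)$. This line, its image under $\sigma$, and the paths $A$ and $B$ bound a disc $\Delta\supset D$.

On each of the two broken lines, glue a short initial arc to a short final arc so that the paired ends are identified. For each $j$, attach an untwisted band whose core is the new edge. The result is an orientable surface $\Sigma\supset G$ with $\gamma$ as a boundary component. Cap each other boundary component with a one-holed torus. This gives a surface $S$ with $\partial S=\gamma$ in which $\Sigma$ is $\pi_1$-injective.

The universal cover of $\Sigma$ is a tree of copies of $\Delta$. Hence $\tilde G$ is a tree of isometrically embedded copies of $D$, which we call *blocks*, joined by links. The stabilizer of $\tilde G$ permutes the blocks simply transitively. Each wall runs isometrically through a line of blocks, and two walls share at most one block.

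The graph $G$ is gated. If two walls share a block, (8) gives the gates $A(0)$ and $B(0)$. If $W$ and $W'$ share no block, then all paths from $W$ to $W'$ pass through one particular terminal $\tau\notin W$ of the block on $W$ nearest to $W'$ in the tree. Say $W$ is the path $A$ in this block. By (8), the gate on $W$ is $A(\pm t_j)$ if $\tau=C_j^\pm$, and it is $A(0)$ if $\tau=B(\pm T)$. The gate on $W'$ is found in the same way.

**Choice of the lengths $b_j$.** For a terminal $\tau$ of a block, put
$$w_\tau=\sum_{W'}e^{-d_G(\tau,W')},$$
where $W'$ runs over the walls all of whose blocks lie beyond the link at $\tau$. Let $b_\tau$ be the length of this link. Let $f_\tau$ be the sum of $e^{-d_D(\tau,E)}$ over those $E\in\{A,B\}$ that do not contain $\tau$. By (8), $f_\tau=e^{-T-x}$ at an end, and at a port
$$f_\tau=e^{-x/2}(e^{-t_j}+e^{-t_{N-j}})=e^{-x/2-r}.$$
Passing to the adjacent block gives
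$$w_\tau=e^{-b_\tau}\Big(f_{\tau^*}+\sum_{\tau'\ne\tau^*}e^{-d_D(\tau^*,\tau')}w_{\tau'}\Big). \tag{9}$$

Write this finite system as $w=w^0+Qw$, with $w^0>0$ and $Q\ge0$. Sorting walls by their distance in the tree of blocks shows that the true sums are $\sum_kQ^kw^0$. Any finite positive solution of (9) satisfies $Qw<w$. It therefore forces the spectral radius of $Q$ to be less than $1$, and it equals the vector of true sums. So it suffices to choose the $b_j$ together with a positive solution.

At the ports, prescribe
$$w_{C_j^\pm}=\frac\theta{2j}\,e^{x/2+t_{N-j}}=\frac{\theta e^{x/2+r}N}{2j(N-j)}=O(1/n). \tag{10}$$
These values respect both symmetries of $D$. Give the four ends a common value $w_*$. Their four equations in (9) all read
$$w_*=e^{-T-x}+(e^{-2T}+2e^{-2T-x})\,w_*+\sum_{j\in J,\,\pm}\frac\theta{2j}e^{-|T\mp t_j|}.$$
For large $n$ this has a positive solution $w_*=O(\log n)$.

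The two equations (9) for $C_j^\pm$ coincide by symmetry, and we use them to define $b_j$. Since $f_{C_j^\pm}=e^{-x/2-r}$ while $w_{C_j^\pm}=O(1/n)$, we have $b_j>0$ for large $n$.

**The weights.** Call $e^{-\lambda_\eta}$ the *weight* of $\eta$, and call $A(0)$ and $B(0)$ the *centres*. The description of the gates, together with (8) and (10), gives the following.

- (a) There are two classes $\zeta,\bar\zeta$ that join the centres within one block. They have $\lambda_\zeta=x$.
- (b) For $j\in J$, the classes starting at any one of the four points $A(\pm t_j),B(\pm t_j)$ have total weight $\theta/(2j)$.
- (c) All remaining classes start at a centre. Their total weight is $4e^{-T-x}w_*=O(n^{-1}\log n)$. By reversal, the same bound holds for the classes other than $\zeta,\bar\zeta$ that end at a centre.

From (a), (b) and $\Phi(\lambda)\ge2e^{-\lambda}$ we get
$$\sum_{\eta\in\mathcal O_G}\Phi(\lambda_\eta)\ge4r+4\theta\sum_{j\in J}\frac1j=L-O(n^{-1/2}\log n). \tag{11}$$

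**The hypothesis of Proposition 4.** Let $u=\cosh r$ at the centres and $u=1$ at the other points of $\mathcal V$. Parametrize a wall by arclength, with the centres at $2T\mathbb Z$. The kernel $K_1$ is bounded uniformly in $n$, and $e^{-x}\cosh r=\sinh r$. So (a)–(c) give
$$Pu(t)\le\sinh r\sum_{k\in\mathbb Z}e^{-|t-2kT|}+\sum_{k\in\mathbb Z}\ \sum_{j\in J,\,\pm}\frac\theta{2j}e^{-|t-2kT\mp t_j|}+O\Big(\frac{\log n}n\Big). \tag{12}$$

Put
$$\Omega=\mathbb R\setminus\bigcup_k(2kT-r,\,2kT+r),\qquad I(t)=\frac12\int_\Omega e^{-|t-y|}\,dy.$$
For $j\in J$, the intervals $[t_j,t_{j-1}]$ lie in $[r,T]$, have disjoint interiors, and have lengths between $1/j$ and $1/n$. So the double sum in (12) is at most $\theta e^{1/n}I(t)$.

The integral $\frac12\int_{-r}^re^{-|t-y|}dy$ equals $e^{-|t|}\sinh r$ for $|t|\ge r$, and it equals $1-e^{-r}$ for $t=0$. Therefore
$$I(t)+\sinh r\sum_ke^{-|t-2kT|}=\begin{cases}1,&t\in\Omega,\\ \cosh r,&t\in2T\mathbb Z.\end{cases}$$
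At each gate this is $u(t)$. For large $n$ we also have $I(t)\ge\frac12e^{-r-1}$ at each gate. Since $1-\theta e^{1/n}\sim n^{-1/2}$, for large $n$ we get
$$Pu\le u-(1-\theta e^{1/n})\,I+O(n^{-1}\log n)<u\qquad\text{on }\mathcal V.$$

**Conclusion.** Let $0<\varepsilon'<\varepsilon$. By (11) and monotone convergence, we can choose $n$ and then $\mu\in(1,1+\varepsilon')$ so that
$$\mu L-\sum_{\eta\in\mathcal O_G}\Phi(\mu\lambda_\eta)<\varepsilon'.$$
Take the metric of Proposition 4. It satisfies $h\le\mu$ and $h\ell_\eta\le\mu\lambda_\eta$ for $\eta\in\mathcal O_G$. Together with Theorem A, this gives
$$0<hL-\sum_{\eta\in\mathcal O}\Phi(h\ell_\eta)<\varepsilon'-\big(\Phi(h\ell_\zeta)-\Phi(\mu x)\big)\le\varepsilon'.$$
In particular $0\le\Phi(h\ell_\zeta)-\Phi(\mu x)<\varepsilon'$. Since $\Phi$ is a homeomorphism of $(0,\infty)$, we have $|h\ell_\zeta-x|<\varepsilon$ once $\varepsilon'$ is small.

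If $F$ is as in the statement, these surfaces give $0\le(F-\Phi)(h\ell_\zeta)<\varepsilon$. Letting $\varepsilon\to0$ yields $F(x)=\Phi(x)$. ∎

## 6. Proof of Theorem D

Fix $s>h$, and take $u$ from Lemma 1. Let $E\subset\mathcal O$ be finite and closed under reversal. Put
$$\Lambda=\sum_{\eta\in E}e^{-s\ell_\eta},\qquad\nu_\eta=e^{-s\ell_\eta}\sqrt{u(q_\eta)/u(p_\eta)}.$$
Pairing $\eta$ with $\bar\eta$ shows that $\sum_{E}\nu_\eta\ge\Lambda$.

Evaluate (3) at $p_\zeta$, multiply by $e^{-s\ell_\zeta}/u(p_\zeta)$, and sum over $\zeta\in E$. Then apply the arithmetic–geometric mean inequality to the terms $(\zeta,\eta)$ and $(\eta,\zeta)$. This gives
$$\Lambda\ge\sum_{\zeta,\eta\in E}K_s(p_\zeta,p_\eta)\,e^{-s(\ell_\zeta+\ell_\eta)}\frac{u(q_\eta)}{u(p_\zeta)}\ge\sum_{\zeta,\eta\in E}K_s(p_\zeta,p_\eta)\,\nu_\zeta\nu_\eta. \tag{13}$$

For $p\in\partial M$, let $B$ be the intrinsic ball of radius $\rho$ about a lift of $p$ in its wall. Define $\psi_p$ on $\partial M$ by summing $\operatorname{Vol}(B)^{-1/2}\mathbf 1_B$ over the fibres of the covering. Then $\int\psi_p\ge\sqrt{V_\rho}$.

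Two such normalized indicator functions on a wall have inner product at most $1$. The inner product vanishes if their centres are more than $2\rho$ apart. Unfolding the integral therefore gives
$$K_s(p,p')\ge e^{-2s\rho}\int_{\partial M}\psi_p\psi_{p'}.$$
By (13) and the Cauchy–Schwarz inequality,
$$\Lambda\ge e^{-2s\rho}\int_{\partial M}\Big(\sum_{\eta\in E}\nu_\eta\psi_{p_\eta}\Big)^2\ge\frac{e^{-2s\rho}\,V_\rho\,\Lambda^2}{\operatorname{Vol}(\partial M)}.$$
Let $E$ exhaust $\mathcal O$ and let $s\downarrow h$. This proves the first inequality.

If $\partial M$ has nonpositive curvature, volume comparison allows $V_\rho=\omega_m\rho^m$. Choosing $\rho=m/(2s)$ before passing to the limit gives the second inequality. ∎
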